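# A sharp threshold for global attraction in the nonlinear anti-(parity-time) symmetric dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of the anti-$\mathcal{PT}$-symmetric dimer with linear gain, self-phase modulation $g_1$, cross-phase modulation $\tilde g$ and nonlinear absorption $g_2$. Earlier computations suggested that its upper symmetric state is the generic attractor. We prove that this holds for all values of the gain, detuning and coupling at which that state exists if and only if $|\tilde g-g_1|\le g_2$. In that range, an explicit Lyapunov function determines the possible limits of every solution, on both sides of the exceptional point and at the point itself. Whenever $|\tilde g-g_1|>g_2$, there is an open set of linear parameters for which invariant tori trap an open set of permanently asymmetric solutions. These coexist with the stable symmetric state and owe their existence to an invariant volume hidden in the dissipative equations.

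**Keywords:** anti-parity-time symmetry, dimer, Lyapunov function, invariant tori, Stuart–Landau oscillators

## 1 Introduction

Parity-time ($\mathcal{PT}$) symmetry was proposed as a route to real spectra in non-Hermitian quantum mechanics [1]. It has since become an organizing principle for nonlinear media with gain and loss [2], where dimers provide the basic tractable examples [3]. Its counterpart, in which the Hamiltonian anticommutes with $\mathcal{PT}$, was introduced in [4] and realized in atomic vapors [5] and electrical circuits [6].

Rodrigues, Ross, Konotop, Saxena and Kevrekidis [7] added Kerr terms and nonlinear absorption to the anti-$\mathcal{PT}$ dimer and derived its symmetric and asymmetric steady states. For one choice of the nonlinear coefficients, they found numerically that only the upper symmetric state is stable and that perturbations of the other states evolve toward it. They identified it as the generic attractor of the model.

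The same equations describe two detuned Stuart–Landau oscillators with scalar coupling and effective shear $G=(\tilde g-g_1)/g_2$. The closest analytical work is that of Aronson, Ermentrout and Kopell [8], who described the case of zero shear completely and studied locked solutions and bifurcations with shear. More recently, Millán, Poyato, Reynolds and Tudisco [9] classified the asymptotic states of two oscillators without shear. For equal gains, their theorem gives convergence from almost all initial data when the net linear gain is negative. Global results for networks of identical oscillators appear in [10]. We know of no global theorem that allows shear together with arbitrary positive gain, detuning and coupling.

Here we prove such a theorem and find its exact range. For $|G|\le1$, almost every solution tends to the upper symmetric state whenever that state exists, and to a symmetric beating cycle otherwise. This includes the value $G=1/2$ of [7], for all linear parameters and without any restriction on the size of the initial data. For every $|G|>1$, the conclusion fails on an open set of linear parameters, although the upper symmetric state remains stable.

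Section 2 reduces the model and exhibits its invariant volume. Sections 3 and 4 collect the steady states and their spectra. That material overlaps with [7–9] and is derived here in the form needed later. Section 5 contains the two new theorems and their proofs, and Section 6 lists some remaining questions.

## 2 The model

The dimer of [7] is

$$
\begin{aligned}
i\,\frac{d\psi_1}{dz}&=(-\delta+i\gamma)\psi_1+iC\psi_2+(g|\psi_1|^2+\tilde g|\psi_2|^2)\psi_1,\\
i\,\frac{d\psi_2}{dz}&=(\delta+i\gamma)\psi_2+iC\psi_1+(g|\psi_2|^2+\tilde g|\psi_1|^2)\psi_2,
\end{aligned}\tag{1}
$$

where $g=g_1-ig_2$, $g_2>0$, $\delta\ge0$ and $C\ne0$. As in [7], we take $\gamma>0$. Changing the sign of $\psi_2$ if necessary, we assume $C>0$. The exceptional point of the linear problem is $C=\delta$.

Put

$$
t=\gamma z,\qquad c=\frac{2C}{\gamma},\qquad d=\frac{2\delta}{\gamma},\qquad G=\frac{\tilde g-g_1}{g_2}.
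$$

As is customary for $\mathcal{PT}$ dimers [3], we use Stokes variables:

$$
S=\frac{g_2}{\gamma}\big(|\psi_1|^2+|\psi_2|^2\big),\qquad Z=\frac{g_2}{\gamma}\big(|\psi_1|^2-|\psi_2|^2\big),\qquad W=X+iY=Re^{i\phi}=\frac{2g_2}{\gamma}\psi_1\bar\psi_2 .
$$

Thus $S^2=R^2+Z^2$. Throughout we abbreviate

$$
\sigma=S-1,\qquad \omega=d+GZ,\qquad K=1+\omega^2 .
$$

With a dot denoting $d/dt$, Eq. (1) gives

$$
\dot Z=-2\sigma Z,\qquad \dot W=(2-S+i\omega)W+cS,\qquad \dot S=2S-S^2-Z^2+cX. \tag{2}
$$

We regard (2) as a system for $(X,Y,Z)\in\mathbb R^3$. Its solutions are bounded in forward time, since $\dot S\le(2+c-S)S$. The plane $\Pi=\{Z=0\}$ and the two open half-spaces are invariant. The system is unchanged under $(Z,G)\mapsto(-Z,-G)$.

The map $\psi\mapsto(X,Y,Z)$ forgets only the common phase, so fixed points of (2) are the steady states $e^{ibz}\psi(0)$ of (1). Away from the origin this map is a submersion. Hence the statements below about open sets and null sets of initial data also hold in $\mathbb C^2$.

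The divergence of (2) is

$$
6-5S+\frac{cX-Z^2}{S}=\frac{\dot S}{S}+2\frac{\dot Z}{Z}.
$$

Consequently, off $\Pi$ the flow preserves the volume

$$
\frac{dX\,dY\,dZ}{S\,Z^2}. \tag{3}
$$

This volume is infinite near $\Pi$, which makes it compatible with an attractor in that plane.

## 3 Steady state solutions

### 3.1 Equal amplitudes

On $\Pi\setminus\{0\}$, Eq. (2) becomes

$$
\dot\phi=d-c\sin\phi,\qquad \frac{d}{dt}\frac1S=1-\frac{2+c\cos\phi}{S}. \tag{4}
$$

For $c\ge d$, put $\ell=\sqrt{c^2-d^2}$. The fixed points are

$$
P_\pm:\qquad S=2\pm\ell,\qquad c\sin\phi_\pm=d,\qquad c\cos\phi_\pm=\pm\ell .
$$

These are the upper and lower symmetric states of [7]. The lower one exists only for $\ell<2$. If $c>d$, then (4) shows that every orbit in $\Pi$ outside the closed ray $\phi=\phi_-$ tends to $P_+$. If $c=d$, then $P_+=P_-$, and every nonzero orbit in $\Pi$ tends to this point.

For $c<d$, the phase rotates periodically, and $c\cos\phi=-\frac{d}{dt}\log\dot\phi$ has mean zero. The linear equation for $1/S$ then has a unique periodic solution, which is positive and attracting. It defines a cycle $\Gamma$ that attracts $\Pi\setminus\{0\}$. Since $\dot S/S=2+c\cos\phi-S$, the mean of $S$ on $\Gamma$ is $2$.

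### 3.2 Unequal amplitudes

A fixed point with $Z\neq0$ has $S=1$ and $W=-c/(1+i\omega)$. Therefore

$$
c\cos\phi=-R,\qquad c\sin\phi=\omega R,\qquad R^2=s:=1-Z^2. \tag{5}
$$

Such points correspond exactly to the nonzero real roots of

$$
h(Z):=(1-Z^2)\big(1+(d+GZ)^2\big)=c^2. \tag{6}
$$

In particular, there are at most four. Folds occur where $h'(Z)=0$, that is, where

$$
G\omega s=Z(1+\omega^2). \tag{7}
$$

## 4 Stability matrix

At points of $\Pi$ the linearization is block triangular, with transverse rate $2(1-S)$. By (4), the eigenvalues at $P_\pm$ are

$$
-(2\pm\ell),\qquad \mp\ell,\qquad -2(1\pm\ell).
$$

Thus for $c>d$ and every $G$, the point $P_+$ is asymptotically stable, while $P_-$ has a positive eigenvalue. Both nontrivial Floquet exponents of $\Gamma$ equal $-2$, so $\Gamma$ is also asymptotically stable in $\mathbb R^3$.

Near an asymmetric point we use the coordinates $(Z,S,\phi)$, in which $\dot\phi=\omega-(cS/R)\sin\phi$. By (5), the deviations $(\hat Z,\sigma,\hat\phi)$ satisfy, to first order,

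$$
\frac{d}{dt}\begin{pmatrix}\hat Z\\ \sigma\\ \hat\phi\end{pmatrix}
=\begin{pmatrix}0&-2Z&0\\ -Z&-1&-\omega s\\ G-\omega Z/s&\omega Z^2/s&1\end{pmatrix}
\begin{pmatrix}\hat Z\\ \sigma\\ \hat\phi\end{pmatrix}. \tag{8}
$$

The characteristic polynomial is

$$
\lambda^3+p\lambda-Zh'(Z),\qquad p=\omega^2Z^2-1-2Z^2. \tag{9}
$$

Its roots sum to zero. Hence one of them has positive real part unless $h'(Z)=0$ and $p\ge0$. Condition (7) implies $|\omega Z|<|G|$, which gives $p<0$ when $|G|\le1$. So for $|G|\le1$, every asymmetric fixed point has an eigenvalue with positive real part.

## 5 Global results

The spectra do not exclude recurrent motion away from the steady states. The following theorems show that the threshold for such motion is $|G|=1$.

**Theorem 1.** *Let $|G|\le1$, $c>0$ and $d\ge0$.*

1. *If $c\ge d$, every solution of (2) converges to a fixed point. For Lebesgue-almost every initial condition, the limit is $P_+$.*
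2. *If $c<d$, every solution converges to a fixed point or to the cycle $\Gamma$. For almost every initial condition, the limit is $\Gamma$.*

**Theorem 2.** *Let $|G|>1$. For every sufficiently large $d$, there is an open interval of values $c>d$ for which (2) has a compact invariant solid torus that is disjoint from $\Pi$ and contains no fixed point. In particular, a nonempty open set of solutions never approaches $P_+$, although $P_+$ is asymptotically stable. These pairs $(c,d)$ include a nonempty open set.*

### 5.1 A Lyapunov function

**Lemma.** *Let $|G|\le1$. There is a $C^1$ function $L$ on $\{Z>0\}$ such that $\dot L\ge0$ for $0<Z\le9/8$, with strict inequality there whenever $S\neq1$.*

**Proof.** We derive an exact identity and then add a correction that fixes its sign.

*Step 1: the identity.* Set

$$
\rho=Z^{-1/2},\qquad y=\rho S,\qquad w=w_1+iw_2=\rho W.
$$

Then $|w|^2=y^2-Z$, and (2) becomes

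$$
\dot\rho=\sigma\rho,\qquad \dot y=y+cw_1-\rho Z^2,\qquad \dot w=(1+i\omega)w+cy,\qquad \dot\omega=-2GZ\sigma. \tag{10}
$$

Let

$$
T=w_1-\omega w_2,\qquad E=cT+Ky.
$$

From (10) we have $\dot w_1=T+cy$ and $\dot T=2T-Kw_1+cy-\dot\omega w_2$. Hence

$$
\dot E=2cT+(c^2+K)y-K\rho Z^2+\dot\omega\,(2\omega y-cw_2). \tag{11}
$$

The equation for $w$ also gives

$$
\frac{|\dot w|^2}{y}=2cT+(c^2+K)y-\frac{KZ}{y},\qquad
2\omega y-cw_2=\omega\Big(y+\frac Zy\Big)+\frac{\operatorname{Im}(\bar w\dot w)}{y}. \tag{12}
$$

Insert (12) in (11), use $Z/y=\rho Z^2/S$, and complete the square with $v=\dot w+\tfrac i2\dot\omega w$. The result is

$$
\dot E=\frac{|v|^2}{y}-\rho\sigma\left[\frac{KZ^2}{S}+2GZ\omega\Big(S+\frac{Z^2}{S}\Big)+\frac{G^2Z^2R^2\sigma}{S}\right].
$$

At $S=1$ the bracket depends only on $\rho$. Let $U(\rho)$ be a primitive of that function:

$$
\frac{dU}{d\rho}=KZ^2+2GZ\omega(1+Z^2).
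$$

Then

$$
\frac{d}{dt}(E+U)=\frac{|v|^2}{y}+\frac{\rho\sigma^2}{S}B,\qquad
B=KZ^2-2GZ\omega(S-Z^2)-G^2Z^2R^2. \tag{13}
$$

Introduce $N=dZ+2GZ^2$, which satisfies $ZN_Z=N+2GZ^2$. In terms of $N$,

$$
B=N^2-2GSN+Z^2\big(1+G^2-G^2\sigma^2\big). \tag{14}
$$

*Step 2: the correction.* Define

$$
L=E+U-\rho\,\Phi(S,Z), \tag{15}
$$

where

$$
\Phi=\begin{cases}\sigma^2,&\sigma\le0,\\[1mm]
\dfrac{GN\sigma^2}{S}+G^2Z^2f(\sigma),&\sigma\ge0,\end{cases}
\qquad f(\sigma)=\int_0^\sigma\frac{x^3\,dx}{(1+x)^2}.
$$

Both expressions for $\Phi$ vanish with their first derivatives at $\sigma=0$, so $L$ is $C^1$.

Put $\beta=\dot S+\sigma(S+Z^2/S)$. Differentiating $|w|^2=y^2-Z$ gives

$$
\operatorname{Re}(\bar wv)=\operatorname{Re}(\bar w\dot w)=\rho^2S\beta .
$$

Thus $|\beta|\le R|v|/(\rho S)$, and

$$
\frac{|v|^2}{y}-\rho\Phi_S\beta\ \ge\ \frac{|v|^2}{\rho S}-\frac{R|\Phi_S||v|}{S}\ \ge\ -\frac{\rho R^2\Phi_S^2}{4S}.
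$$

Combining this with (13), we obtain $\dot L\ge\rho D[\Phi]$, where

$$
D[\Phi]=\frac{\sigma^2B}{S}-\frac{R^2\Phi_S^2}{4S}
+\sigma\left[\Big(S+\frac{Z^2}{S}\Big)\Phi_S+2Z\Phi_Z-\Phi\right]. \tag{16}
$$

At $\sigma=0$ this expression vanishes. It remains to prove that it is positive for $\sigma\ne0$.

*Step 3: $-1<\sigma<0$.* Substituting $\Phi=\sigma^2$ and using (14) gives

$$
\frac{S}{\sigma^2}D[\Phi]=(N-GS)^2+(1-G^2)S^2-\sigma S+Z^2\big(4+G^2-G^2\sigma^2\big).
$$

This is at least $4Z^2>0$.

*Step 4: $\sigma>0$.* Write $\Phi=\Phi_0+\kappa f$, with

$$
\Phi_0=\frac{GN\sigma^2}{S},\qquad \kappa=G^2Z^2,\qquad \tau=\frac{S+1}{2S^2}.
$$

We have

$$
\partial_S\Phi_0=2GN\tau\sigma,\qquad 2Z\partial_Z\Phi_0-\Phi_0=\frac{(GN+4\kappa)\sigma^2}{S}.
$$

Substitution in (16) gives the identity

$$
\frac{S}{\sigma^2}D[\Phi_0]=N^2\big(1-G^2S^2\tau^2\big)+Z^2(1+GN\tau)^2+\kappa\big(1+4\sigma-\sigma^2\big). \tag{17}
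$$

Since $|G|\le1$,

$$
1-G^2S^2\tau^2\ge\frac{\sigma(3S+1)}{4S^2}\ge\frac{3\sigma}{4S}. \tag{18}
$$

The only negative term in (17) is $-\kappa\sigma^2$, and $f$ is chosen to cancel it. From (16),

$$
D[\Phi]-D[\Phi_0]=-\frac{R^2}{4S}\big(2\kappa f'\,\partial_S\Phi_0+\kappa^2f'^2\big)
+\kappa\sigma\left[\Big(S+\frac{Z^2}{S}\Big)f'+3f\right].
$$

We use $R\le S$ and $\sigma<S$, together with

$$
|\partial_S\Phi_0|\le\frac{2|N|\sigma}{S},\qquad f'=\frac{\sigma^3}{S^2},\qquad f\ge\frac{\sigma^4}{4S^2}.
$$

These give

$$
D[\Phi]-D[\Phi_0]\ge-\frac{|N|\kappa\sigma^4}{S^2}-\frac{\kappa^2\sigma^5}{4S^2}+\frac{\kappa\sigma^4}{S}+\frac{3\kappa\sigma^5}{4S^2}. \tag{19}
$$

Finally, $|N|\kappa\sigma^4\le\frac34N^2\sigma^3+\frac13\kappa^2\sigma^5$. Combining this with (17)–(19), we find

$$
D[\Phi]\ge\frac{\sigma^2Z^2}{S}\Big[(1+GN\tau)^2+G^2(1+4\sigma)\Big]
+\frac{\kappa\sigma^5}{S^2}\Big(\frac34-\frac{7\kappa}{12}\Big).
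$$

The first term is positive, including when $G=0$. The second is nonnegative because $\kappa\le81/64<9/7$. ∎

### 5.2 Dynamics for $|G|\le1$

**Proof of Theorem 1.** Solutions in $\Pi$ are described by (4) and satisfy the convergence assertions. By the symmetry $(Z,G)\mapsto(-Z,-G)$, it suffices to consider a solution with $Z>0$. Its limit set $\Omega$ is nonempty, compact, connected and invariant. Since $S\ge Z$, we have $\dot Z\le2Z(1-Z)$, so $\limsup Z\le1$. By the Lemma, $L$ is eventually nondecreasing along the solution.

We first apply LaSalle's invariance argument. Suppose that $P\in\Omega$ has $Z>0$. Monotonicity gives $L(t)\to L(P)$. The orbit of $P$ lies in $\Omega\cap\{Z>0\}$, so $L$ is constant on it. Hence $S\equiv1$ on that orbit. By (2), $Z$ is then constant, and so are $X=(Z^2-1)/c$ and $Y^2=1-X^2-Z^2$. Thus $P$ is a fixed point.

There are finitely many asymmetric fixed points, and $\Omega$ is connected. Therefore either $\Omega$ is one such point, or $\Omega\subset\Pi$. Assume the latter. There are three cases.

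*Case $c>d$.* If $\Omega$ meets the open basin of $P_+$, the solution converges to $P_+$. Otherwise $\Omega$ lies in the closed ray $\phi=\phi_-$, and along the solution

$$
\dot S=S(2-\ell-S)+o(1).
$$

Any level at which $S(2-\ell-S)\ne0$ can eventually be crossed in only one direction. Hence $S$ converges, and $\Omega$ is a single fixed point, either $0$ or $P_-$.

*Case $c<d$.* The linearization of (1) at $\psi=0$ has growth exponents $\gamma\pm\sqrt{C^2-\delta^2}$. For $c\le d$ both have positive real part, so nonzero solutions stay away from the origin. Thus $\Omega$ meets the open basin of $\Gamma$, and the solution converges to $\Gamma$.

*Case $c=d$.* Again $0\notin\Omega$, so every orbit in $\Omega$ tends to $P_+$. The only invariant probability measure on $\Omega$ is therefore the point mass at $P_+$. Weak limits of time averages along the solution are such measures, so the time average of $S$ tends to $2$. By (2), $Z=O(e^{-t})$. Consequently $\chi=\phi-\pi/2$ satisfies

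$$
\dot\chi=c(1-\cos\chi)+O(e^{-t}).
$$

On the curves $\chi=2\pi n-1/(ct)$, $n\in\mathbb Z$, and for large $t$,

$$
\dot\chi\le\frac1{2ct^2}+O(e^{-t})<\frac1{ct^2}.
$$

These curves cannot be crossed upward, so $\chi$ is bounded above. It is also nondecreasing up to an integrable error. Hence it converges, necessarily to a multiple of $2\pi$. Then $\dot S=S(2-S)+o(1)$ gives $S\to2$, and the solution converges to $P_+$.

It remains to show that the exceptional initial data form a null set. A solution tending to $0$ lies in $\Pi$, because a nonzero $|Z|$ increases when $S<1$. Every other exceptional limit is an asymmetric point, or is $P_-$ with $c>d$. By Section 4, each of these has an eigenvalue with positive real part. The center-stable manifold theorem [11] places the orbits converging to such a point in a countable union of $C^1$ submanifolds of positive codimension. This union has measure zero. ∎

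### 5.3 Dynamics for $|G|>1$

Invariant tori are known to arise near elliptic Hopf-zero points of volume-preserving flows [12, 13]. We show that the dimer has such a point for every $|G|>1$ and carry out the argument directly. The external input is Moser's small twist theorem [14], in the following form.

*Let $\varpi$ be smooth with $\varpi'\neq0$ on $[I_1,I_2]$. There are an integer $n$ and $\eta>0$, independent of $\varepsilon\in(0,1]$, with the following property. Suppose that a smooth annulus map*

$$
(\vartheta,I)\mapsto\big(\vartheta+\varepsilon\varpi(I)+\varepsilon f_1,\ I+\varepsilon f_2\big)
$$

*satisfies $\|f_1\|_{C^n}+\|f_2\|_{C^n}<\eta$, and that every simple closed curve around the annulus meets its image. Then the map has an invariant simple closed curve around the annulus.*

**Proof of Theorem 2.** By symmetry, we may take $G>1$.

*Step 1: a fold with imaginary eigenvalues.* For small $Z_0>0$, put $s_0=1-Z_0^2$ and

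$$
\omega_0=\frac{Gs_0+\sqrt{G^2s_0^2-4Z_0^2}}{2Z_0},\qquad d=\omega_0-GZ_0,\qquad c_0^2=s_0(1+\omega_0^2).
$$

Then (6) and (7) hold, so there is a fold point $P_0$ at $c=c_0$. As $Z_0\to0$,

$$
\omega_0Z_0\to G,\qquad d\to\infty,\qquad p\to G^2-1,\qquad c_0^2-d^2\to1+G^2 .
$$

By continuity, every sufficiently large $d$ arises in this way, with $c_0>d$ and $p>0$. By (9), the eigenvalues at $P_0$ are $0$ and $\pm i\nu$, where $\nu=\sqrt p$.

Since $p>0$, we have $\omega_0>1$. Equation (7) then gives $G^2s_0=GZ_0(\omega_0+\omega_0^{-1})<2GZ_0\omega_0$. Therefore

$$
h''(Z_0)=2G^2s_0-8GZ_0\omega_0-2(1+\omega_0^2)<0. \tag{20}
$$

*Step 2: the slow coordinate.* Define

$$
Q=E-2cw_1-V(\rho),\qquad \frac{dV}{d\rho}=K-c^2-2GZ\omega(1+Z^2).
$$

Identities (10)–(12) hold for every $G$. Together with $\operatorname{Im}(\bar w\dot w)=\rho^2R^2\dot\phi$, they give

$$
\dot Q=\rho\left[h(Z)-c^2-2GZ\omega\Big(1-\frac{Z^2}{S}\Big)\sigma^2-\frac{2GZR^2}{S}\,\sigma\dot\phi\right]. \tag{21}
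$$

For $c=c_0$, the right side has no constant or linear terms at $P_0$. Its quadratic part is

$$
\mathcal Q=\rho_0\Big[\tfrac12h''(Z_0)\hat Z^2-2GZ_0s_0\big(\omega_0\sigma^2+\sigma\dot{\hat\phi}\big)\Big],\qquad \rho_0=Z_0^{-1/2}, \tag{22}
$$

where $\dot{\hat\phi}$ is the linear form given by (8). Moreover,

$$
\partial_\phi Q(P_0)=c_0(w_2-\omega_0w_1)=2\rho_0\omega_0s_0\ne0.
$$

Thus $dQ(P_0)$ is a nonzero left null vector of (8).

Let $\alpha=Q-Q(P_0)$. Let $\xi$ be a complex linear coordinate satisfying $\dot\xi=i\nu\xi$ under (8). Keeping $P_0$ fixed in the coordinates $(Z,S,\phi)$, we obtain an analytic chart $(\alpha,\xi)$ for all $c$ near $c_0$.

*Step 3: ellipticity.* We claim that the average of $\mathcal Q$ over $\arg\xi$ is

$$
-A_1\alpha^2-A_2|\xi|^2,\qquad A_1,A_2>0. \tag{23}
$$

Mixed terms average to zero. A nonzero kernel vector of (8) has $\sigma=0$ and $\hat Z\ne0$, so (20) gives $A_1>0$.

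On a nonzero solution of (8) oscillating with frequency $\nu$, the component $\sigma$ is not identically zero. The first two rows of (8) give

$$
\omega_0s_0\dot{\hat\phi}=-\ddot\sigma-\dot\sigma+2Z_0^2\sigma.
$$

Multiplying by $\sigma$ and averaging over a period yields

$$
\omega_0s_0\big\langle\sigma\dot{\hat\phi}\big\rangle=(p+2Z_0^2)\langle\sigma^2\rangle>0 .
$$

All terms of (22) therefore have negative mean, and $A_2>0$.

*Step 4: the return map.* For small $\varepsilon>0$, set

$$
c^2=c_0^2-\varepsilon^2/\rho_0,\qquad \alpha=\varepsilon a,\qquad \xi=\varepsilon\sqrt J\,e^{i\theta}.
$$

On compact subsets of $\{J>0\}$, the rescaled vector field is analytic up to $\varepsilon=0$. It satisfies $\dot\theta=\nu+O(\varepsilon)$ and $\dot a,\dot J=O(\varepsilon)$.

By (21) and (23), the leading term of $\dot a$ has $\theta$-average $\varepsilon(1-A_1a^2-A_2J)$. Among the constant and quadratic terms of $\dot\xi$, only the monomial $\alpha\xi$ contributes to the average of $\operatorname{Re}(\bar\xi\dot\xi)$. The leading average of $\dot J$ is therefore $\varepsilon A_3aJ$ for some real $A_3$. Hence the return map to $\theta=0$ is

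$$
(a,J)\mapsto(a,J)+\frac{2\pi\varepsilon}{\nu}\big(1-A_1a^2-A_2J,\ A_3aJ\big)+O(\varepsilon^2), \tag{24}
$$

with the remainder estimate valid in every $C^n$ norm on compact sets.

This map preserves the flux of the volume (3) through the section. After normalization, the flux is $(1+O(\varepsilon))\,da\,dJ$, with density smooth in $(a,J,\varepsilon)$. Comparing terms of order $\varepsilon$ shows that the vector field in (24) has zero divergence. Thus $A_3=2A_1$, and that field is Hamiltonian, with

$$
H=J\big(1-A_1a^2-\tfrac12A_2J\big).
$$

*Step 5: invariant tori.* The region $\{J>0,\ H>0\}$ is bounded. Its only critical point is the maximum $(0,1/A_2)$, and the rest of it is filled with closed orbits. Its boundary contains the equilibria $(\pm A_1^{-1/2},0)$, so the periods of these orbits are unbounded. We can therefore choose a closed annulus of orbits on which the frequency has nonzero derivative with respect to the action.

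In action-angle coordinates on this annulus, (24) has the form required by Moser's theorem, with $f_1,f_2=O(\varepsilon)$. For small $\varepsilon$, the map is an area-preserving diffeomorphism from a neighborhood of the whole enclosed disc onto its image. If a curve around the annulus missed its image, the two curves would bound strictly nested discs of equal area. This proves the intersection property.

For every sufficiently small $\varepsilon>0$, there is thus an invariant curve, and the disc it bounds is invariant. The orbits through this disc form a compact invariant solid torus within distance $O(\varepsilon)$ of $P_0$. On it, $Z>Z_0/2$ and $\dot\theta>0$, so it avoids $\Pi$ and contains no fixed point. Since $c>d$ for small $\varepsilon$, the state $P_+$ exists and is asymptotically stable.

By (20), the fold depends smoothly on $d$. The estimates above, including the constants in Moser's theorem, are locally uniform in $d$. This gives an open set of pairs $(c,d)$. ∎

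The proof applies to any fold with $G,Z_0,\omega_0,p>0$ and $c_0>d\ge0$. For example, $G=20/9$, $Z_0=1/2$ and $\omega_0=3$ give $p=3/4$, $d=17/9$ and $c_0^2=15/2$. For this $G$, trapped solutions occur when $\delta/\gamma=17/18$ and $C/\gamma$ is slightly less than $\sqrt{30}/4$.

## 6 Conclusions & Future Work

We have shown that the upper symmetric state attracts almost every solution, for all $\gamma>0$ and $|C|>\delta$, exactly when

$$
|\tilde g-g_1|\le g_2 .
$$

This proves the scenario observed in [7] and identifies the nonlinearities for which it holds throughout the linear parameter space. Up to and including the threshold, the function (15) excludes all asymmetric recurrent motion other than steady states. Beyond it, the invariant volume (3) leads to tori that keep an open set of solutions away from the stable state. In oscillator language, the global picture known at zero shear extends to $|G|\le1$ and no further.

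For a fixed $|G|>1$, we have not determined the full set of pairs $(c,d)$ at which almost global attraction fails. It also remains to decide whether the trapped motion includes chaotic orbits. Finally, both (3) and (15) use the simple evolution law for the power imbalance of two sites, so an extension to anti-$\mathcal{PT}$ oligomers would require a substitute for that law.
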